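\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\mf}{m_{\mathrm{faithful}}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\ZZ}{\mathrm{Z}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
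\newcommand{\F}{\mathbb{F}}
\newcommand{\G}{\mathrm{G}}
\newcommand{\GG}{\mathscr{G}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title{The realization problem for the faithful dimension of $p$-groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\g$ be a nilpotent $\Z$-Lie algebra with finitely generated additive group, and let $\GG_q:=\exp(\g\otimes_\Z\F_q)$ for $q=p^f$. Bardestani, Mallahi-Karai and Salmasian proved that the faithful dimension of $\GG_p$ is polynomial on Frobenius sets of primes, and asked which such functions occur. We answer this question up to a factor $q^3$ in a single term. For large $p$, the faithful dimension of $\GG_q$ equals $f\sum_i q^{a_i(\mathrm{Frob}_p^f)}$, where the $a_i$ are class functions on a finite Galois group satisfying $a_i(\sigma^k)\le a_i(\sigma)\le k\,a_i(\sigma^k)$. Conversely, every such sum becomes a faithful dimension when any one of its terms is multiplied by $q^3$, and the exponent $3$ is best possible. We also determine exactly which partitions of the primes and which orders of growth occur.
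\end{abstract}

\maketitle

\section{Introduction}

The \emph{faithful dimension} $\mf(\G)$ of a finite group $\G$ is the least degree of a complex representation of $\G$ with trivial kernel. For $p$-groups it coincides with the essential dimension over $\C$, by a theorem of Karpenko and Merkurjev~\cite{KM}. All of our results can therefore be read as statements about essential dimension.

By a \emph{nilpotent Lie ring} we mean a nilpotent $\Z$-Lie algebra $\g$ whose additive group is finitely generated. If $q=p^f$ and $p$ exceeds the class of $\g$, the Lazard correspondence turns $\g_q:=\g\otimes_\Z\F_q$ into a $p$-group $\GG_q:=\exp(\g_q)$. For $h\in\Z[T]$, the set of primes modulo which $h$ has a root is called an \emph{elementary Frobenius set}, and Boolean combinations of these sets are called \emph{Frobenius sets}.

The main theorem of Bardestani, Mallahi-Karai and Salmasian~\cite[Theorem 2.5]{BMS} divides the primes into finitely many Frobenius sets, on each of which $\mf(\GG_p)$ is a polynomial in $p$ with non-negative integer coefficients. With Rumiantsau, they later let $p$ and $f$ vary together~\cite[Theorem 1.1]{BMRS}. For large $p$ one has $\mf(\GG_q)=fg(q)$, where $g$ is selected from a finite list by a Frobenius condition on $p$ and by membership of $f$ in arithmetic progressions.

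These theorems impose no relation among the polynomials, and none between a polynomial and the set on which it applies. The following problem is raised at the end of \cite[Section 2.1]{BMS}.

\begin{problem}[Realization problem]\label{prob}
Which piecewise polynomial functions are of the form $\mf(\GG_q)$ for a nilpotent Lie ring $\g$?
\end{problem}

Functions given by a single polynomial are realized in \cite[Corollary 2.12]{BMS}. Examples with several polynomials are also given there, and \cite[Section 5.4]{BMS} indicates how companion matrices produce more. We know of no other results on Problem~\ref{prob}. For other invariants, Stanojkovski and Voll~\cite{SV} studied automorphism groups whose orders are polynomial on Frobenius sets, and Rossmann~\cite{Ros} showed that class numbers of unipotent groups encode the point counts of arbitrary schemes modulo powers of $q$.

In this paper we sharpen the theorems of \cite{BMS,BMRS} quoted above, by showing that the exponents in the polynomials obey two families of inequalities. We then prove a converse, which holds after a correction of one term, and we show that the size of this correction is optimal.

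As in \cite{BMS}, the orbit method reduces the computation of $\mf(\GG_q)$ to a rank minimization. It is not hard to encode the desired arithmetic in the minimal rank of an affine space of matrices. The difficulty is that, in the resulting Lie algebra, every direction of the affine space enlarges the centre and so adds an unwanted term to the faithful dimension. Our main construction embeds all these directions in the multiplication table of two spaces of polynomials in two variables, without changing the minimal ranks. Adjoining the two partial derivatives then cuts this part of the centre down to the constants.

\section{Main results}\label{sec:main}

We say that a statement holds for \emph{almost all $q$} if it holds for all $q=p^f$ with $p$ larger than a constant and $f\ge1$ arbitrary. A function of $q$ is \emph{realizable} if, for some nilpotent Lie ring, it equals $\mf(\GG_q)$ for almost all $q$.

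Let $E/\Q$ be a finite Galois extension with group $\Gamma$. For $p$ unramified in $E$ we write $\sigma_p\in\Gamma$ for a Frobenius element at $p$, and we set $\sigma_q:=\sigma_p^f$. These elements are well defined up to conjugacy.

\begin{definition}
A class function $a:\Gamma\to\Z_{\ge0}$ is \emph{moderate} if
\begin{equation}\label{eq:moderate}
a(\sigma^k)\le a(\sigma)\le k\,a(\sigma^k)\qquad\text{for all }\sigma\in\Gamma\text{ and }k\ge1 .
\end{equation}
\end{definition}

Constant functions are moderate. A moderate function which vanishes at one element vanishes at the identity, and hence everywhere.

\subsection{The shape of the faithful dimension}

\begin{theorem}\label{thm:shape}
Let $\g$ be a nilpotent Lie ring, and let $l$ be the dimension of the centre of $\g\otimes_\Z\Q$. Then there exist a finite Galois extension $E/\Q$ and moderate functions $a_1\le\dots\le a_l$ on $\Gal(E/\Q)$ such that
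\[
\mf(\GG_q)=f\sum_{i=1}^l q^{a_i(\sigma_q)}\qquad\text{for almost all }q.
\]
\end{theorem}

That the polynomial depends only on $\sigma_q$ is implicit in the proof of \cite[Theorem 1.1]{BMRS}. The new assertion is \eqref{eq:moderate}.

\begin{example}
In \cite[Example 2.2]{BMS} the faithful dimension is $2p$ for $p\equiv1\pmod 4$ and $2p^2$ for $p\equiv3\pmod4$. By the first inequality in \eqref{eq:moderate}, no Lie ring has these two polynomials interchanged. By the second, $2p^2$ cannot be replaced by $2p^3$ or by $p+p^3$. None of these functions is excluded by the theorems quoted in the introduction.
\end{example}

\subsection{The converse}
The next theorem is our main result. The functions in it need not be ordered, so any one of them may play the role of $a_0$.

\begin{theorem}\label{thm:real}
Let $E/\Q$ be a finite Galois extension, let $l\ge0$, and let $a_0,\dots,a_l$ be moderate functions on $\Gal(E/\Q)$. Then there exists a nilpotent Lie ring $\g$ such that
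\[
\mf(\GG_q)=f\Big(q^{a_0(\sigma_q)+3}+\sum_{i=1}^l q^{a_i(\sigma_q)}\Big)\qquad\text{for almost all }q.
\]
\end{theorem}

\begin{example}
The order of $\sigma$ is a moderate function. Hence for every $M$ there is a Lie ring with $\mf(\GG_p)=p^{3+o(p)}$ for large $p$, where $o(p)$ is the multiplicative order of $p$ modulo $M$. The length of the shortest cycle of $\sigma$ on a finite non-empty $\Gamma$-set is also moderate. So $o(p)$ can be replaced by the least degree of an irreducible factor modulo $p$ of any given non-constant integer polynomial.
\end{example}

The case $a_0=0$ says that every function allowed by Theorem~\ref{thm:shape} becomes realizable after adding $fq^3$. No smaller polynomial has this property.

\begin{theorem}\label{thm:sharp}
Let $h(T)$ be a polynomial, possibly zero, with non-negative integer coefficients. The following are equivalent.
\begin{itemize}
\item[1)] For every $E$ and every finite family of moderate functions $a_i$ on $\Gal(E/\Q)$, the function $f\big(h(q)+\sum_i q^{a_i(\sigma_q)}\big)$ is realizable.
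\item[2)] $\deg h\ge3$.
\end{itemize}
In particular, Theorem~\ref{thm:real} becomes false if $3$ is replaced by $0$, $1$ or $2$.
\end{theorem}

If the correction may depend on the functions $a_i$, then a linear one suffices, even in class two.

\begin{theorem}\label{thm:two}
Let $a_1,\dots,a_l$ be moderate functions on $\Gal(E/\Q)$. Then there exist an integer $N\ge1$ and a nilpotent Lie ring of class $2$ such that
\[
\mf(\GG_q)=f\Big(Nq+\sum_{i=1}^l q^{a_i(\sigma_q)}\Big)\qquad\text{for almost all }q.
\]
\end{theorem}

We do not decide the realizability of every sum allowed by Theorem~\ref{thm:shape}. Outside the range of Theorems~\ref{thm:real} and~\ref{thm:two} there are further obstructions, two of which appear in Section~\ref{sec:small}.

\subsection{Partitions and orders of growth}
For the following two questions the correction plays no role, and we obtain complete answers.

\begin{corollary}\label{cor:part}
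Let $\mathscr P_1,\dots,\mathscr P_r$ be a partition of the primes into infinite sets. The following are equivalent.
\begin{itemize}
\item[1)] There exist a nilpotent Lie ring and distinct polynomials $g_1,\dots,g_r$ such that $\mf(\GG_p)=g_j(p)$ for all $j$ and all large $p\in\mathscr P_j$.
\item[2)] After renumbering, each union $\mathscr P_1\cup\dots\cup\mathscr P_j$ differs by a finite set from an elementary Frobenius set.
\end{itemize}
\end{corollary}

For instance, the partition into the primes $p\equiv4\pmod5$ and the remaining primes consists of Frobenius sets, but it never occurs.

\begin{corollary}\label{cor:growth}
Let $\delta$ be a function from the primes to $\Z_{\ge0}$. There is a nilpotent Lie ring of positive rank with $\mf(\GG_p)\asymp p^{\delta(p)}$ as $p\to\infty$ if and only if there is a moderate function $a$ with $\delta(p)=a(\sigma_p)$ for all large $p$.
\end{corollary}

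\section{Preliminaries}\label{sec:pre}

\subsection*{Notation}
Let $\h$ be a finite-dimensional nilpotent Lie algebra over a field, with centre $\ZZ(\h)$ of dimension $l$. For $\theta\in\h^*$, let $r(\theta)$ be half the rank of the alternating form $\omega_\theta(x,y):=\theta([x,y])$. Set
\[
V_j(\h):=\Span\{\theta|_{\ZZ(\h)}: r(\theta)\le j\},\qquad
e_i(\h):=\min\{j:\dim V_j(\h)\ge i\}\quad(1\le i\le l).
\]
We call $e_1(\h)\le\dots\le e_l(\h)$ the \emph{exponents} of $\h$. A \emph{central basis} is a tuple $\theta_1,\dots,\theta_l\in\h^*$ whose restrictions form a basis of $\ZZ(\h)^*$. Choosing the $\theta_i$ one at a time, we can always find a central basis with $r(\theta_i)\le e_i(\h)$ for all $i$.

A finite collection of finite-dimensional $\Q$-vector spaces and multilinear maps can be reduced modulo all large primes, compatibly with kernels and images. A subscript $q$ denotes the resulting object over $\F_q$.

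\subsection{The orbit method}
Let $\h$ be defined over $\F_q$, with $p$ odd and larger than the class of $\h$, and fix a non-trivial additive character $\psi$ of $\F_q$. The orbit method attaches to each $\theta\in\h^*$ an irreducible representation $\rho_\theta$ of $\exp(\h)$, of dimension $q^{r(\theta)}$ and with central character $\psi\circ\theta|_{\ZZ(\h)}$. Every irreducible representation arises in this way. See \cite[Theorem 2.6]{BS} and \cite[Sections 3.2 and 5.1]{BMS}.

The next proposition restates \cite[Theorem 5.3]{BMS} in terms of minimal bases, as used in \cite{KM}. Its second part is the argument applied to pattern groups in \cite[Section 4]{BMS}.

\begin{proposition}\label{prop:orbit}
Let $\h$ be as above.
\begin{itemize}
\item[1)] $\mf(\exp\h)=f\sum_i q^{e_i(\h)}$.
\item[2)] Let $z_1,\dots,z_l$ be a basis of $\ZZ(\h)$, and let $b_1,\dots,b_l$ be integers. Suppose that $\theta(z_i)\ne0$ always implies $r(\theta)\ge b_i$, and that there is a central basis with $r(\theta_i)\le b_i$. Then $\mf(\exp\h)=f\sum_i q^{b_i}$.
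\end{itemize}
\end{proposition}

\begin{proof}
A representation of a $p$-group is faithful if and only if it is faithful on the centre. Hence a sum of representations $\rho_\theta$ is faithful if and only if the restrictions of the $\theta$ span $\ZZ(\h)^*$ over $\F_p$. Multiplying a central basis by an $\F_p$-basis of $\F_q$, we obtain a faithful representation of dimension $f\sum_i q^{r(\theta_i)}$. This gives both upper bounds.

Conversely, any faithful representation has $fl$ summands $\rho_\theta$ such that the restrictions of the $\theta$ form an $\F_p$-basis of $\ZZ(\h)^*$. At most $f(i-1)$ of them have $r(\theta)<e_i(\h)$, because the restrictions of these lie in an $\F_q$-subspace of dimension less than $i$. This proves 1).

For 2), take a central basis with $r(\theta'_i)\le e_i(\h)$. The matrix $(\theta'_i(z_j))$ is invertible, so there is a permutation $\pi$ with $\theta'_{\pi(j)}(z_j)\neq0$ for all $j$. Then $e_{\pi(j)}(\h)\ge b_j$, and 1) gives the lower bound.
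\end{proof}

\subsection{Extension of scalars}

\begin{lemma}\label{lem:trace}
Let $\h$ be defined over $\F_q$, and put $\tilde\h:=\h\otimes_{\F_q}\F_{q^k}$. Suppose that $r(\theta_1+\dots+\theta_k)\le j'$ whenever $\theta_1,\dots,\theta_k\in\tilde\h^*$ all satisfy $r\le j$. Then $\dim V_j(\tilde\h)\le\dim V_{j'}(\h)$. Moreover, we always have
\[
e_i(\tilde\h)\le e_i(\h)\le k\,e_i(\tilde\h).
\]
\end{lemma}

\begin{proof}
The field trace induces a map $\Tr:\tilde\h^*=\h^*\otimes\F_{q^k}\to\h^*$. If $(\alpha_\nu)$ and $(\alpha_\nu^*)$ are dual bases of $\F_{q^k}$ for the trace form, then $\theta=\sum_\nu\alpha_\nu^*\Tr(\alpha_\nu\theta)$. When $r(\theta)\le j$, each $\Tr(\alpha_\nu\theta)$ is a sum of $k$ conjugates with $r\le j$, and so it has $r\le j'$. This proves the first claim.

Since rank is subadditive, we may always take $j'=kj$, which gives the right-hand inequality. The left-hand one holds because $V_j(\h)\otimes\F_{q^k}\subseteq V_j(\tilde\h)$.
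\end{proof}

\section{The Galois action on rank varieties}\label{sec:shape}

Let $\g$ be a nilpotent Lie ring. Since $p$ will be large, we may assume that $\g$ is torsion-free. Write $\g_{\Qb}:=\g\otimes_\Z\Qb$, and consider the closed sets
\[
X_j:=\{\theta\in\g_{\Qb}^*:r(\theta)\le j\},
\]
which are defined over $\Q$. We use the method of repeated intersections that underlies the work of Ax~\cite{Ax}.

Let $\mathcal Y$ be the smallest family of closed sets which contains the irreducible components of every $X_j$, and contains the irreducible components of $Y\cap Y'$ whenever it contains $Y$ and $Y'$. A member which is not a component of some $X_j$ is a component of the intersection of two members of larger dimension. So $\mathcal Y$ is finite, by descending induction on dimension. The group $\Gal(\Qb/\Q)$ therefore acts on $\mathcal Y$ through a finite quotient $\Gamma=\Gal(E/\Q)$. For $\sigma\in\Gamma$ define
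\begin{align*}
W_j(\sigma)&:=\Span\{\theta|_{\ZZ(\g_{\Qb})}:\theta\in Y\text{ for some }Y\in\mathcal Y\text{ with }Y\subseteq X_j,\ \sigma Y=Y\},\\
a_i(\sigma)&:=\min\{j:\dim W_j(\sigma)\ge i\}\qquad(1\le i\le l).
\end{align*}
The minimum exists because $X_j$ is the whole space for large $j$. The $a_i$ are class functions.

\begin{proposition}\label{prop:galois}
For almost all $q$ we have $e_i(\g_q)=a_i(\sigma_q)$ for $1\le i\le l$.
\end{proposition}

\begin{proof}
Fix equations with algebraic integer coefficients for the members of $\mathcal Y$. Choose a place of $\Qb$ above $p$, use it to define $\sigma_q$, and let $\bar Y$ be the reduction of $Y$, a closed set over $\overline\F_p$. For large $p$ the following hold.
\begin{itemize}
\item[(a)] Each $\bar Y$ is irreducible, and $\bar Y\subseteq\bar Y'$ if and only if $Y\subseteq Y'$.
\item[(b)] Each $\bar Y\cap\bar Y'$ is a union of reductions of members of $\mathcal Y$, and the locus $r\le j$ is the union of the $\bar Y$ with $Y\subseteq X_j$.
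\item[(c)] For each subfamily of $\mathcal Y$, the dimension of the span of the restrictions of its points to the centre is unchanged by reduction.
\item[(d)] The $q$-power Frobenius map sends $\bar Y$ onto $\overline{\sigma_qY}$.
\end{itemize}
Irreducibility is the Bertini--Noether theorem \cite[9.7.7]{EGA}. For (c), reduce a system of linear equations for the span, and also finitely many points whose restrictions form a basis of it. The other assertions follow from finitely many instances of the Nullstellensatz.

Let $\theta\in\g_q^*$ satisfy $r(\theta)\le j$, and choose $\bar Y\ni\theta$ of least dimension. By (a) and (b), $\bar Y$ lies in every $\bar Y'$ that contains $\theta$. Hence $Y\subseteq X_j$. Since $\theta$ is fixed by Frobenius, (d) also gives $\sigma_qY=Y$.

Conversely, suppose that $Y\subseteq X_j$ and $\sigma_qY=Y$. Then $\bar Y$ is a geometrically irreducible variety over $\F_q$, say of dimension $d$. By the Lang--Weil estimates~\cite{LW} it has $q^d+O(q^{d-1/2})$ rational points, and only $O(q^{d-1})$ of them lie on any given $\F_q$-hyperplane not containing $\bar Y$. The constants depend only on the number of variables and on the number and degrees of the equations. Thus for large $p$ the sets $\bar Y(\F_q)$ and $\bar Y$ have the same span over $\overline\F_p$.

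Together with (c), the last two paragraphs give $\dim V_j(\g_q)=\dim W_j(\sigma_q)$ for all $j$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:shape}}
The formula follows from Propositions~\ref{prop:orbit} and~\ref{prop:galois}. Given $\sigma\in\Gamma$, Chebotarev's theorem provides a large prime $p$ with $\sigma_p$ conjugate to $\sigma$. Then $a_i(\sigma)=e_i(\g_p)$ and $a_i(\sigma^k)=e_i(\g_{p^k})$, so \eqref{eq:moderate} follows from Lemma~\ref{lem:trace}. \qed

\begin{remark}\label{rem:unique}
We may replace $E$ by any larger finite Galois extension. By Chebotarev's theorem, the polynomials $g_\sigma(T):=\sum_iT^{a_i(\sigma)}$ are determined by the values $\mf(\GG_p)$ at large primes. This yields a criterion for the polynomiality problem \cite[Problem 1.1]{BMS}. Since $W_j(\sigma)\subseteq W_j(1)=V_j(\g_{\Qb})$, a single polynomial gives $\mf(\GG_p)$ for all large $p$ if and only if $W_j(\sigma)=V_j(\g_{\Qb})$ for all $j$ and $\sigma$. In that case $\mf(\GG_q)=f\sum_iq^{e_i(\g_{\Qb})}$ for almost all $q$.
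\end{remark}

\section{Minimal ranks and multiplication of polynomials}\label{sec:rank}

Throughout this section we fix moderate functions $a_0,\dots,a_l$ on $\Gamma=\Gal(E/\Q)$.

\subsection{Moderate functions as minimal ranks}

\begin{lemma}\label{lem:matrices}
There exist $m\ge1$, a subspace $L\subseteq\mathrm M_m(\Q)$ and matrices $B_0,\dots,B_l\in\mathrm M_m(\Q)$, with $B_i=0$ whenever $a_i=0$, such that the following holds for almost all $q$. For $c\in\F_q^{l+1}$ put $B(c):=\sum_ic_iB_i$. Then
\begin{equation}\label{eq:mu}
\mu(c):=\min_{C\in L_q}\rk\big(C+B(c)\big)=\sum_{i\,:\,c_i\ne0}a_i(\sigma_q).
\end{equation}
\end{lemma}

\begin{proof}
It suffices to treat one function $a$. The general case follows by taking block diagonal matrices, with an extra zero block to ensure $m\ge1$.

For $\tau\in\Gamma$ let $E^\tau$ be the fixed field of $\tau$. The algebra $K:=\prod_{\tau\in\Gamma}E^\tau$ acts on the $\Q$-vector space $\bigoplus_\tau(E^\tau)^{a(\tau)}$. Denote this representation by $\pi$. Let $L:=\pi(\ker\Tr_{K/\Q})$, and let $B$ be the image of an element of trace $1$. For large $p$ and $c\in\F_q$ we have
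\[
cB+L_q=\{\pi(\alpha):\alpha\in K_q,\ \Tr\alpha=c\}.
\]
For $c=0$ the minimal rank is $0$, so let $c\neq 0$, and write $\sigma:=\sigma_q$.

The algebra $(E^\tau)_q$ is a product of fields, with one factor $\F_{q^k}$ for each orbit of length $k$ of $\sigma$ on $\Gamma/\langle\tau\rangle$. Such a factor contributes $k\,a(\tau)$ to the rank of $\pi(\alpha)$ if $\alpha$ has a non-zero component in it. Every factor contains an element of trace $c$. So the minimal rank is the least value of $k\,a(\tau)$, taken over all $\tau$ and all orbits.

If an orbit has length $k$, then $\sigma^k$ is conjugate to a power of $\tau$, and \eqref{eq:moderate} gives
\[
a(\sigma)\le k\,a(\sigma^k)\le k\,a(\tau).
\]
Equality holds for $\tau=\sigma$ and the orbit of the trivial coset.
\end{proof}

\subsection{Two spaces of polynomials}
Let $L^\perp$ be the space of matrices $\kappa$ with $\sum_{i,j}\kappa_{ij}C_{ij}=0$ for all $C\in L$. Set
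\[
d:=2m,\qquad D:=2d+2,\qquad n:=D(m^2+m).
\]
We work in $R:=\Q[s,t]$ and write $u:=t/s$. Thus the monomials of degree $n$ are the $s^nu^\nu$ with $0\le\nu\le n$. For $1\le i,j\le m$, $\kappa\in L^\perp$ and $0\le b\le d$, define
\begin{gather*}
x_i:=s^nu^{Di},\qquad y_j:=s^nu^{Dmj},\qquad w:=s^nu^{d+1},\\
x_{\kappa,b}:=\frac{1}{wu^b}\sum_{i,j}\kappa_{ij}x_iy_j=\sum_{i,j}\kappa_{ij}\,s^nu^{D(i+mj)-(d+1+b)}.
\end{gather*}
The $m^2$ monomials $x_iy_j$ are distinct. Each element in the first row of the following table is a homogeneous polynomial of degree $n$, and the second row gives the residue modulo $D$ of every exponent of $u$ occurring in it.
\begin{equation}\label{eq:table}
\begin{array}{c|c||c|c}
x_i&x_{\kappa,b}&y_ju^b&wu^b\\ \hline
0&-(d+1+b)&b&d+1+b
\end{array}
\end{equation}
As $b$ runs from $0$ to $d$, the numbers $b$ and $d+1+b$ run through all residues modulo $D$, each once.

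Let $R_{<n}$ be the space of polynomials of degree less than $n$, let $A$ be the space of polynomials of degree at most $2n$, and set
\[
P:=R_{<n}+\Span\{x_i,\ x_{\kappa,b}\},\qquad Q:=R_{<n}+\Span\{y_ju^b,\ wu^b\}.
\]
For $x\in P$ let $\xi_i(x)$ be the coefficient of the monomial $x_i$ in $x$. For $y\in Q$ let $\eta_j(y)$ be the coefficient of $y_j$ in $y$. By \eqref{eq:table}, $\xi_i$ vanishes on all the listed generators of $P$ other than $x_i$, and $\eta_j$ vanishes on all those of $Q$ other than $y_j$. To an $m\times m$ matrix $C$ we attach the bilinear form
\[
\beta_C(x,y):=\sum_{i,j}C_{ij}\,\xi_i(x)\eta_j(y),
\]
which has the same rank as $C$. Finally, for $\lambda\in A_q^*$ and $c\in\F_q^{l+1}$ we define a form on $P_q\times Q_q$ by
\[
H_{\lambda,c}(x,y):=\lambda(xy)+\beta_{B(c)}(x,y).
\]

The next proposition is the key step. Its lower bound uses the classical idea, due to Sylvester and Kronecker, that a Hankel matrix of small rank yields a short recurrence. Write $\varepsilon(0):=0$ and $\varepsilon(\gamma):=1$ for $\gamma\ne0$.

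\begin{proposition}\label{prop:hankel}
The following hold for almost all $q$ and all $c\in\F_q^{l+1}$.
\begin{itemize}
\item[1)] Every $\lambda\in A_q^*$ satisfies $\rk H_{\lambda,c}\ge\mu(c)+\varepsilon(\lambda(1))$.
\item[2)] For every $\gamma\in\F_q$, equality holds for some $\lambda$ which has $\lambda(1)=\gamma$ and vanishes on all monomials of degrees $1,\dots,2n-1$.
\end{itemize}
\end{proposition}

\begin{proof}
1) Write $H:=H_{\lambda,c}$. Since $\mu(c)\le m$, we may assume that $\rk H\le m$. For $\varphi\in\F_q[u]$ of degree at most $d$, both $w\varphi$ and $s^d\varphi$ lie in $Q_q$. The linear map
\[
\varphi\longmapsto\big(H(\,\cdot\,,w\varphi),\ H(\,\cdot\,,s^d\varphi)\big)
\]
has rank at most $2m=d$, so its kernel contains some $\varphi\ne0$. After scaling, write $\varphi=u^b\chi$, where $0\le b\le d$, $\chi\in\F_q[u]$ and $\chi(0)=1$. Put
\[
y_j':=y_j\chi\in Q_q,\qquad C_{ij}:=\lambda(x_iy'_j).
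\]
Since $\chi(0)=1$, the matrix $(H(x_i,y_j'))$ equals $C+B(c)$. For every $\kappa\in L_q^\perp$ we have
\[
\sum_{i,j}\kappa_{ij}C_{ij}=\lambda(x_{\kappa,b}\cdot w\varphi)=H(x_{\kappa,b},w\varphi)=0.
\]
Therefore $C\in L_q$.

Next, $v_j:=s^{n-d}u^{Dmj-b}$ is a monomial of degree $n-d$, because $0\le Dmj-b\le n-d$. Thus $v_j\in P_q$, and
\[
H(1,y_j')=\lambda(y_j')=\lambda(v_j\cdot s^d\varphi)=H(v_j,s^d\varphi)=0 .
\]
The matrix of $H$ on the vectors $1,x_1,\dots,x_m$ and $1,y_1',\dots,y_m'$ is therefore
\[
\begin{pmatrix}\lambda(1)&0\\ \ast&C+B(c)\end{pmatrix},
\]
and its rank is at least $\varepsilon(\lambda(1))+\mu(c)$.

2) Choose $C\in L_q$ with $\rk(C+B(c))=\mu(c)$. Set $\lambda(1):=\gamma$ and $\lambda(x_iy_j):=C_{ij}$, and let $\lambda$ vanish on all other monomials. We claim that
\[
\lambda(xy)=\gamma\,x(0,0)\,y(0,0)+\beta_C(x,y)\qquad(x\in P_q,\ y\in Q_q).
\]
This is clear if $x$ or $y$ has degree less than $n$. For the generators of degree $n$, both sides vanish unless the residues in \eqref{eq:table} add up to $0$ modulo $D$. This leaves two kinds of pairs. On $(x_i,y_j)$ both sides equal $C_{ij}$. On $(x_{\kappa,b},wu^b)$ the right side is zero, and the left side is $\sum\kappa_{ij}C_{ij}=0$. This proves the claim.

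Hence $H_{\lambda,c}(x,y)=\gamma\,x(0,0)\,y(0,0)+\beta_{C+B(c)}(x,y)$, and this form has rank at most $\varepsilon(\gamma)+\mu(c)$.
\end{proof}

\section{Proofs of Theorem~\ref{thm:real} and Theorem~\ref{thm:two}}\label{sec:real}

We keep the notation of Section~\ref{sec:rank}. Form the external direct sum
\[
\fn:=P\oplus Q\oplus A\oplus\Q z_1\oplus\dots\oplus\Q z_l,
\]
and let $z_0$ denote the constant polynomial $1\in A$. We make $\fn$ a Lie algebra of class two by declaring $A$ and the $z_i$ to be central, $P$ and $Q$ to be abelian, and
\begin{equation}\label{eq:bracket}
[x,y]:=xy+\sum_{i=0}^l\beta_{B_i}(x,y)\,z_i\qquad(x\in P,\ y\in Q),
\end{equation}
where $xy$ is regarded as an element of $A$. For a functional $\theta$ on $\fn_q$ we write $\lambda:=\theta|_{A_q}$ and $c_i:=\theta(z_i)$. Then $\lambda(1)=c_0$ and $\theta([x,y])=H_{\lambda,c}(x,y)$. In particular, $\omega_\theta$ has rank $2\rk H_{\lambda,c}$ on $P_q\oplus Q_q$.

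\subsection{Proof of Theorem~\ref{thm:real}}
The partial derivatives $\partial_s$ and $\partial_t$ preserve each of $P$, $Q$ and $A$. Let them act by zero on $z_1,\dots,z_l$. They also kill $z_0$, and they map $P$ and $Q$ into $R_{<n}$, on which the $\xi_i$ and $\eta_j$ vanish. So the Leibniz rule shows that they are derivations of \eqref{eq:bracket}. They commute and are nilpotent, and hence
\[
\h:=\Span\{\partial_s,\partial_t\}\ltimes\fn
\]
is a nilpotent Lie algebra over $\Q$. Rescale a basis of $\h$ so that the structure constants are integers, and let $\g$ be its $\Z$-span. For large $p$ we have $\g_q\cong\h_q$. We also assume that $p>2n$.

We first compute the centre of $\h_q$. A central element commutes with $s,t\in A_q$, so it lies in $\fn_q$. It commutes with $\partial_s$ and $\partial_t$, so its components in $P_q$, $Q_q$ and $A_q$ are constant. It commutes with $1\in Q_q$ and $1\in P_q$, so its components in $P_q$ and $Q_q$ vanish. Thus $z_0,\dots,z_l$ is a basis of $\ZZ(\h_q)$.

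We claim that for every $c\in\F_q^{l+1}$,
\begin{equation}\label{eq:min}
\min\{r(\theta):\theta\in\h_q^*,\ \theta(z_i)=c_i\text{ for }0\le i\le l\}=\mu(c)+3\varepsilon(c_0).
\end{equation}
If $c_0=0$, then $r(\theta)\ge\rk H_{\lambda,c}\ge\mu(c)$ by Proposition~\ref{prop:hankel}. If $c_0\ne0$, restrict $\omega_\theta$ to
\[
\Span\{\partial_s,\partial_t\}\oplus(P_q\oplus Q_q)\oplus\Span\{s,t\},
\]
with $s,t\in A_q$. The matrix of the restriction has the block form
\[
\begin{pmatrix}\ast&\ast&c_0I_2\\ \ast&\Omega&0\\ -c_0I_2&0&0\end{pmatrix},\qquad \rk\Omega=2\rk H_{\lambda,c}.
\]
Its rank is $4+\rk\Omega$, so $r(\theta)\ge2+\rk H_{\lambda,c}\ge\mu(c)+3$.

To attain these bounds, take $\lambda$ from Proposition~\ref{prop:hankel}(2) with $\gamma=c_0$. Let $\theta$ extend $\lambda$, take the value $c_i$ on $z_i$, and vanish on $\partial_s$, $\partial_t$, $P_q$ and $Q_q$. The three subspaces
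\[
P_q\oplus Q_q,\qquad \Span\{\partial_s,\partial_t\}\oplus A_q,\qquad\Span\{z_1,\dots,z_l\}
\]
are then mutually orthogonal for $\omega_\theta$. On the first the rank is $2\mu(c)+2\varepsilon(c_0)$, and on the third it is zero. On the second it is $4\varepsilon(c_0)$, because $\lambda(\partial v)=c_0\,(\partial v)(0,0)$ for $v\in A_q$ and $\partial\in\{\partial_s,\partial_t\}$. This proves \eqref{eq:min}.

By \eqref{eq:mu} and \eqref{eq:min}, Proposition~\ref{prop:orbit}(2) applies to $z_0,\dots,z_l$ with $b_0=a_0(\sigma_q)+3$ and $b_i=a_i(\sigma_q)$ for $i\ge1$. The required central basis comes from letting $c$ run over the standard basis of $\F_q^{l+1}$. \qed

\subsection{Proof of Theorem~\ref{thm:two}}
Take $a_0:=0$. Let $A'\subseteq A$ be the span of the products $xy$ with $x\in P$ and $y\in Q$, and let $N:=\dim A'$. Let $\fn'\subseteq\fn$ be the subalgebra obtained by replacing $A$ with $A'$, and take an integral form of it as before. Bracketing with $1\in P_q$ and $1\in Q_q$ shows that the centre of $\fn'_q$ is $A'_q\oplus\Span\{z_1,\dots,z_l\}$. Every functional $\theta$ on $\fn'_q$ extends to $\fn_q$, and $r(\theta)=\rk H_{\lambda,c}$.

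By Proposition~\ref{prop:hankel}, $\theta(z_i)\ne0$ implies $r(\theta)\ge a_i(\sigma_q)$. Also, if $\theta$ is non-zero on $A'_q$ then $r(\theta)\ge1$. Indeed, suppose that $r(\theta)=0$. Then $\mu(c)=0$, so for each $i$ either $c_i=0$ or $a_i$ vanishes identically. Hence $B(c)=0$, and $\lambda(xy)=H_{\lambda,c}(x,y)=0$ for all $x$ and $y$.

For $1\le i\le l$, Proposition~\ref{prop:hankel}(2) with $\gamma=0$ gives $\theta_i$ with $\theta_i(z_j)=\delta_{ij}$ and $r(\theta_i)=a_i(\sigma_q)$. A functional which kills $z_1,\dots,z_l$ and restricts on $A'_q$ to evaluation at a point of $\F_q^2$ has $r=1$. For $q>2n$ these evaluations span $(A'_q)^*$, so $N$ such functionals complete $\theta_1,\dots,\theta_l$ to a central basis. Now apply Proposition~\ref{prop:orbit}(2). \qed

\subsection{Proofs of Corollary~\ref{cor:part} and Corollary~\ref{cor:growth}}
Call $S\subseteq\Gamma$ \emph{closed} if it is stable under conjugation and under taking powers. If a non-zero $h\in\Z[T]$ splits in $E$ and $p$ is large, then $h$ has a root modulo $p$ if and only if $\sigma_p$ fixes a root of $h$. The elements which fix a root form a closed set. Every closed set $S$ arises in this way: take for $h$ the product over $\tau\in S$ of the minimal polynomial of an integral primitive element of $E^\tau$. So, up to finite sets, the elementary Frobenius sets are the sets $\{p:\sigma_p\in S\}$ with $E$ arbitrary and $S$ closed.

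Assume 1) of Corollary~\ref{cor:part}, and number the $g_j$ in increasing order of their values at large $T$. Each polynomial $g_\sigma$ of Remark~\ref{rem:unique} is one of the $g_j$, and a large prime $p$ lies in $\mathscr P_j$ exactly when $g_{\sigma_p}=g_j$. By \eqref{eq:moderate} we have $g_{\sigma^k}(T)\le g_\sigma(T)$ for $T\ge1$. Hence the set of $\sigma$ for which $g_\sigma$ is among the first $j$ polynomials is closed. This proves 2).

Conversely, 2) and Chebotarev's theorem give closed sets $S_1\subseteq\dots\subseteq S_r=\Gamma$, for a suitable $E$, which define the unions $\mathscr P_1\cup\dots\cup\mathscr P_j$ up to finite sets. Put $a(\sigma):=r+\min\{j:\sigma\in S_j\}$. Then $a(\sigma^k)\le a(\sigma)$, and $a(\sigma)\le2r\le k\,a(\sigma^k)$ for $k\ge2$. So $a$ is moderate, and Theorem~\ref{thm:real} with $l=0$ yields 1) with $g_j=T^{r+j+3}$.

In Corollary~\ref{cor:growth}, necessity follows from Theorem~\ref{thm:shape} with $a=a_l$. For sufficiency, take $\g=\Z$ if $a=0$. Otherwise $a\ge1$ everywhere, and Theorem~\ref{thm:two} applies with $l=1$. \qed

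\section{Lie algebras with small exponents}\label{sec:small}

In this section $\h$ is a finite-dimensional nilpotent Lie algebra over an arbitrary field. Recall that every non-zero ideal of $\h$ meets the centre non-trivially, and that every proper subalgebra is an ideal of codimension one in a larger subalgebra. In particular, a subalgebra of codimension one contains $[\h,\h]$.

\subsection{Polarizations}
The first lemma is Vergne's construction (see \cite[Section 1.12]{Dix}). We include the proof because we need it in positive characteristic.

\begin{lemma}\label{lem:vergne}
Let $\fa$ be an abelian ideal of $\h$ and let $\theta\in\h^*$. Then there is a subalgebra $\fp\supseteq\fa$ of codimension at most $r(\theta)$ with $\theta([\fp,\fp])=0$.
\end{lemma}

\begin{proof}
Choose a complete flag of ideals $\h_i$ passing through $\fa$. Let $\fr_i$ be the radical of $\omega_\theta|_{\h_i}$, and put $\fp:=\sum_i\fr_i$. Then $\fa\subseteq\fp$. For $i\le j$ we have $\omega_\theta(\fr_i,\fr_j)=0$, and the Jacobi identity gives $[\fr_i,\fr_j]\subseteq\fr_i$. For all but $r(\theta)$ indices $i$, the form has the same rank on $\h_i$ as on $\h_{i-1}$, and then $\fr_i\not\subseteq\h_{i-1}$. This bounds the codimension.
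\end{proof}

\begin{lemma}\label{lem:codim2}
Let $\fp$ be a subalgebra of codimension at most $2$, and let $\fk$ be the largest ideal of $\h$ contained in $\fp$. Then every ideal $J$ of $\h/\fk$ satisfies $\dim J/[\h,J]\le2$.
\end{lemma}

\begin{proof}
We may assume that $\fk=0$. If $\fp$ has codimension at most one, then it is an ideal and $\dim\h\le1$. Otherwise there is a chain $\fp\subset\h_0\subset\h$ in which each term is an ideal of codimension one in the next. The ideal $[\h_0,\h_0]$ of $\h$ lies in $\fp$, so $\h_0$ is abelian.

Fix $x\in\h\setminus\h_0$. The kernel of $\ad_x$ on $\h_0$ is central in $\h$. It therefore meets $\fp$ trivially and has dimension at most one. Hence $\ad_x$ has cokernel of dimension at most one on $J\cap\h_0$. Since $J\cap\h_0$ has codimension at most one in $J$, the lemma follows.
\end{proof}

\begin{proposition}\label{prop:small}
Let $l:=\dim\ZZ(\h)\ge1$, and suppose that $e_l(\h)\le2$. Then any sum of functionals with $r\le1$ has $r\le2l$.
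\end{proposition}

\begin{proof}
Choose a central basis with $r(\theta_i)\le2$. Lemma~\ref{lem:vergne} gives subalgebras $\fp_i$ of codimension at most $2$ with $\theta_i([\fp_i,\fp_i])=0$. Let $\fk_i$ be the largest ideal of $\h$ in $\fp_i$, and set
\[
\fa_0:=\h,\qquad\fa_i:=\fk_1\cap\dots\cap\fk_i,\qquad\fa:=\fa_l.
\]
The ideal $[\fa,\fa]$ is killed by every $\theta_i$, so it meets the centre trivially. Thus $\fa$ is abelian.

As an $\h$-module, $\fa_{i-1}/\fa_i$ is isomorphic to an ideal of $\h/\fk_i$. The functor $J\mapsto J/[\h,J]$ is right exact. Applying it to this filtration of $\h/\fa$ and using Lemma~\ref{lem:codim2}, we see that $\fm:=\fa+[\h,\h]$ has codimension at most $2l$ in $\h$.

Now let $r(\theta)\le1$, and apply Lemma~\ref{lem:vergne} to $\fa$ and $\theta$. The resulting subalgebra has codimension at most one, so it contains $\fm$. Hence $\theta([\fm,\fm])=0$. This condition is preserved under sums, and it implies $r(\theta)\le\dim\h/\fm\le2l$.
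\end{proof}

\subsection{Proof of Theorem~\ref{thm:sharp}}
Suppose that $\deg h\ge3$, and write $h$ as a sum of powers of $T$. Apply Theorem~\ref{thm:real} with $a_0:=\deg h-3$, adding the exponents of the other summands to the given family as constant functions. This proves 1).

For the converse, let $\g$ be a nilpotent Lie ring with functions $a_1\le\dots\le a_l$ as in Section~\ref{sec:shape}, and suppose that $a_l(1)\le2$. Given $\sigma\in\Gamma$, choose a large prime $p$ with $\sigma_p$ conjugate to $\sigma$, and put $q:=p^{|\Gamma|}$. By Proposition~\ref{prop:galois}, the exponents of $\g_p$ are the $a_i(\sigma)$ and those of $\g_q$ are the $a_i(1)$. Proposition~\ref{prop:small} and Lemma~\ref{lem:trace} give $\dim V_1(\g_q)\le\dim V_{2l}(\g_p)$. Equivalently,
\begin{equation}\label{eq:obstruction}
\#\{i:a_i(\sigma)>2l\}\le\#\{i:a_i(1)=2\}.
\end{equation}

Now let $h=h_0+h_1T+h_2T^2$. Put $N:=h_2+1$, and choose a prime $k>2(h(1)+N)$ and a cyclic extension $E_0/\Q$ of degree $k$. On $\Gal(E_0/\Q)$ define $b(1):=1$ and $b(\sigma):=k$ for $\sigma\ne1$. This function is moderate. Suppose that some $\g$ satisfies
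\[
\mf(\GG_p)=h(p)+Np^{b(\sigma_p)}\qquad\text{for all large }p.
\]
By Remark~\ref{rem:unique} we may assume that $E\supseteq E_0$, and then $\sum_iT^{a_i(\sigma)}=h(T)+NT^{b(\sigma)}$ for all $\sigma\in\Gamma$. It follows that $l=h(1)+N$, that $a_l(1)\le2$, and that exactly $h_2$ of the $a_i(1)$ equal $2$. But if $\sigma$ is non-trivial on $E_0$, then $h_2+1$ of the $a_i(\sigma)$ equal $k>2l$. This contradicts \eqref{eq:obstruction}, so 1) fails.

The last assertion of the theorem follows by taking $a_0=0$ in Theorem~\ref{thm:real} and $h=1$, $T$ or $T^2$. \qed

\begin{remark}
Some correction is needed even when the exponents are large. Suppose that $l=1$ and $a_1\neq0$. As in Kirillov's lemma, choose a non-central element $y$ in the second centre of $\g_p$, and let $\h_0$ be its centralizer, which has codimension one. Let $\theta$ be a functional, over any extension of $\F_p$, which is non-zero on the centre. Then $y$ lies in the radical of $\omega_\theta|_{\h_0}$ but not in that of $\omega_\theta$, so $r(\theta)=1+r(\theta|_{\h_0})$. The trace argument of Lemma~\ref{lem:trace}, applied to these restrictions, shows that $a_1-1$ is moderate.

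Thus, for a single term $fq^{a(\sigma_q)}$ with $a\neq0$ to be realizable, it is necessary that $a-1$ be moderate and sufficient that $a-3$ be moderate. We do not know the exact condition in this case.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Ax} J. Ax, \emph{Solving diophantine problems modulo every prime}, Ann. of Math. (2) \textbf{85} (1967), 161--183.

\bibitem{BMRS} M. Bardestani, K. Mallahi-Karai, D. Rumiantsau and H. Salmasian, \emph{Polynomiality of the faithful dimension for nilpotent groups over finite truncated valuation rings}, arXiv:2204.12412.

\bibitem{BMS} M. Bardestani, K. Mallahi-Karai and H. Salmasian, \emph{Kirillov's orbit method and polynomiality of the faithful dimension of $p$-groups}, Compos. Math. \textbf{155} (2019); arXiv:1712.02019.

\bibitem{BS} M. Boyarchenko and M. Sabitova, \emph{The orbit method for profinite groups and a $p$-adic analogue of Brown's theorem}, Israel J. Math. \textbf{165} (2008), 67--91.

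\bibitem{Dix} J. Dixmier, \emph{Enveloping algebras}, Graduate Studies in Mathematics 11, Amer. Math. Soc., 1996.

\bibitem{EGA} A. Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique IV, troisi\`eme partie}, Publ. Math. IH\'ES \textbf{28} (1966).

\bibitem{KM} N. Karpenko and A. Merkurjev, \emph{Essential dimension of finite $p$-groups}, Invent. Math. \textbf{172} (2008), 491--508.

\bibitem{LW} S. Lang and A. Weil, \emph{Number of points of varieties in finite fields}, Amer. J. Math. \textbf{76} (1954), 819--827.

\bibitem{Ros} T. Rossmann, \emph{On the enumeration of orbits of unipotent groups over finite fields}, arXiv:2208.04646.

\bibitem{SV} M. Stanojkovski and C. Voll, \emph{Hessian matrices, automorphisms of $p$-groups, and torsion points of elliptic curves}, arXiv:1912.09860.

\end{thebibliography}

\end{document}
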